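\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RLS}{\textsc{RLS}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{Pr}}
\newcommand{\poly}{\operatorname{poly}}

\title{Randomized Local Search for Load Balancing:\\ Polynomial with Weights, Exponential with Weights and Speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $m$ selfish tasks (balls) on $n$ machines (bins). In each step of \emph{Randomized Local Search} (\RLS), a task and a machine are sampled uniformly at random, and the task moves to that machine if this lowers its cost. The process always ends in a Nash equilibrium.

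Berenbrink, Kling, Liaw and Mehrabian~\cite{BKLM17} determined its convergence time for unit weights and identical machines, and left weights and speeds open. With arbitrary weights, the published upper bounds are only pseudo-polynomial. We determine when the convergence time is polynomial:
\begin{enumerate}
\item If tasks have weights and machines have speeds, it is not. We construct instances with $m=O(n)$ and numbers of $O(n^2)$ bits on which \RLS{} makes $2^{\Omega(n)}$ moves with probability at least $0.99$. This holds although every task may use every machine, and an equilibrium can be computed greedily.
\item On identical machines, \RLS{} converges within $O(m^3n\log m)$ expected steps for arbitrary real weights, and within $O(D^2mn\log m)$ expected steps if there are $D$ distinct weights.
\end{enumerate}
Speeds without weights are known to give polynomial convergence, so exponential time requires both.
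\end{abstract}

\clearpage
\tableofcontents
\clearpage

\section{Introduction}

\textbf{Motivation.} In the load balancing game of Koutsoupias and Papadimitriou~\cite{KP99}, each of $m$ weighted tasks chooses one of $n$ machines, and pays the total weight on that machine divided by its speed (see the survey~\cite{V07}). A central planner can find a Nash equilibrium of this game by inserting the tasks greedily in order of decreasing weight~\cite{FKKMS02}. The question studied here is whether the tasks also find one quickly on their own.

The simplest model of such uncoordinated behavior is Randomized Local Search (\RLS), analyzed by Goldberg~\cite{G04}. A random task inspects one random machine and moves there if it gains by doing so. Each move is therefore uniform among all improving moves, so \RLS{} is also the random better-response dynamics of the game. Tight bounds on its convergence time are known under two assumptions:
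\begin{enumerate}
\item[1.)] All tasks have the same weight.
\item[2.)] All machines have the same speed.
\end{enumerate}
Under these assumptions, Berenbrink, Kling, Liaw and Mehrabian~\cite{BKLM17} proved a tight bound of $O(m\log n+n^2)$ expected steps, improving on~\cite{G04,GLMPS10}. They proposed the removal of each assumption as an open direction.

\textbf{Related Work.} Without assumption 2.) alone, the game is a singleton congestion game. Every sequence of improving moves then has polynomial length, as shown by Ieong, McGrew, Nudelman, Shoham and Sun~\cite{IMNSS05}.

Without assumption 1.), the order of the moves matters. On identical machines there are exponentially long sequences of best responses~\cite{EKM07,FGLMR03}. However, Even-Dar, Kesselman and Mansour~\cite{EKM07} showed that best responses of randomly chosen tasks converge after $O(m^2)$ expected moves. This uses that a task always moves to a least loaded machine, which is false for \RLS. For \RLS{} with integer weights, Goldberg~\cite{G04} proved a bound that is polynomial in $m$, $n$ and the largest weight.

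Without both assumptions (\emph{related machines}), pseudo-polynomial bounds were given in~\cite{EKM07}. Brunsch, Etscheid and R\"oglin~\cite{BER16} proved further pseudo-polynomial and smoothed bounds for best responses. Feldmann, Gairing, L\"ucking, Monien and Rode~\cite{FGLMR03} transform any assignment into an equilibrium in polynomial time, but they use moves that need not be improving. Protocols in which many tasks move concurrently were studied in~\cite{BFGGHM07,AB12}. To the best of our knowledge, no superpolynomial lower bound for \RLS{} was known on related machines.

Exponential lower bounds for random dynamics are known in richer games. In general congestion games, all improving sequences can be exponentially long, but there finding an equilibrium is already PLS-complete~\cite{FPT04}. In two-sided matching markets, Ackermann, Goldberg, Mirrokni, R\"oglin and V\"ocking~\cite{AGMRV11} proved an exponential bound for random better responses, but there the dynamics can cycle. Neither feature is present in load balancing.

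\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{cccc}
\textbf{Weights} & \textbf{Speeds} & \textbf{Expected Steps} & \textbf{Reference}\\ \hline
unit & identical & $O(m\log n+n^2)$ & \cite{BKLM17}\\
unit & arbitrary & $\poly(m,n)$ & \cite{IMNSS05}\\
integer & identical & $\poly(m,n,w_{\max})$ & \cite{G04}\\
integer & integer & $\poly(m,n,w_{\max},s_{\max})$ & \cite{EKM07}\\ \hline
$D$ distinct reals & identical & $O(D^2mn\log m)$ & Thm~\ref{thm:upper}\\
$O(n^2)$ bits & $O(n^2)$ bits & $2^{\Omega(m+n)}$ in the worst case & Thm~\ref{thm:lower}\\ \hline
\end{tabular}
\caption{Convergence time of \RLS{} in previous works (top) and in this work (bottom). Here $w_{\max}$ is the largest weight and $s_{\max}$ is the largest speed.}
\label{tab:results}
\end{table}

\textbf{Our Results.} Our main result is that \RLS{} needs exponential time on related machines (Theorem~\ref{thm:lower}). The instances have polynomial encoding length, so the pseudo-polynomial bounds cannot be replaced by bounds polynomial in the input size.

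As in many lower bounds for local search (e.g.,~\cite{EKM07,FGLMR03}), the instance consists of levels of lighter and lighter tasks, and each level restarts the next one several times. Those constructions let an adversary delay the heavy tasks and put the light tasks back in the right places. In \RLS{} there is no adversary, and any available move is made within $mn$ expected steps. Hence the heavy tasks must have \emph{no} improving move while they wait, and the restarts must be performed by the random process itself. We achieve the first with near-ties that a single light task can break. For the second, we show by a supermartingale argument that displaced tasks return in a sufficiently disordered way.

We complement this with a strongly polynomial upper bound for identical machines (Theorem~\ref{thm:upper}). It uses a potential that counts only the load above a threshold, together with a lemma of Goemans on geometrically decreasing sums (see~\cite{R92}). For any constant number $D\geq2$ of distinct weights, this bound is tight up to a factor of $O(\log m)$. Table~\ref{tab:results} summarizes the results.

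\textbf{Organization.} Section~\ref{sec:notation} defines the process. Section~\ref{sec:upper} proves the upper bound. Section~\ref{sec:instance} constructs the hard instances and determines their improving moves, and Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:conclusions} lists some open problems.

\section{Notation}\label{sec:notation}

\subsection{Basic Notation and the Process}

There are $m\geq2$ tasks with weights $w(b)>0$ and $n$ machines with speeds $s_i>0$. In a given assignment, $x_i$ is the total weight on machine $i$, and $\ell_i:=x_i/s_i$ is its \emph{latency}. The \emph{cost} of a task is the latency of its machine. The \emph{price} of another machine $j$ for task $b$ is $\ell_j+w(b)/s_j$, the cost that $b$ would have after moving there. The move is \emph{improving} if the price is strictly less than the cost. An assignment without improving moves is an \emph{equilibrium}. We write $u^+:=\max\{u,0\}$.

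\begin{framed}
\noindent\underline{\RLS{} Process:}\\
\textsf{Iteration:} In each step, sample a task $b$ and a machine $j$ independently and uniformly at random. If moving $b$ to $j$ is improving, then move it.
\end{framed}

The following facts are standard (see~\cite{EKM07}).

\begin{obs}\label{obs:finite}
An improving move does not increase the largest cost of a task. Every sequence of improving moves is finite, so \RLS{} reaches an equilibrium almost surely.
\end{obs}
\begin{proof}
Before a move from $i$ to $j$ we have $\ell_j<\ell_i$, and afterwards both latencies are below the old value of $\ell_i$. So the decreasingly sorted latency vector decreases lexicographically.
\end{proof}

We analyze \RLS{} in continuous time, where each pair $(b,j)$ is sampled at the points of an independent Poisson process of rate $1$. This does not change the distribution of the sequence of moves, and the expected number of steps up to a stopping time is $mn$ times its expectation. The \emph{rate} of a class of moves is the number of improving moves in that class. The expected number of such moves up to a stopping time is the expected integral of their rate.

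\subsection{Machines with Offsets}

It will be convenient to allow latencies $\ell_i=a_i+r_ix_i$, with a \emph{slope} $r_i>0$ and a possibly negative \emph{offset} $a_i$.

\begin{lem}\label{lem:offsets}
For any instance with offsets and any initial assignment, there is an instance on related machines with $n$ additional tasks in which the sequence of moves of \RLS{} has the same distribution.
\end{lem}
\begin{proof}
Let $A:=\max_i|a_i|$, let $W$ be the total weight, $\rho:=r_{\max}/r_{\min}$, and $\Lambda:=A+\rho\cdot(2A+r_{\max}W)$. Give machine $i$ speed $1/r_i$ and place on it a new task of weight $(\Lambda+a_i)/r_i$. As long as no new task has moved, its cost is at most $\Lambda+A+r_{\max}W$. The price of any other machine for it is at least
\[
(\Lambda-A)\cdot(1+1/\rho)=\Lambda+A+r_{\max}W.
\]
So the new tasks never move. All latencies are shifted by $\Lambda$, and the improving moves are the same in both instances.
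\end{proof}

\section{A Polynomial Upper Bound for Identical Machines}\label{sec:upper}

In this section all speeds are $1$, and the distinct weights are $v_1>\dots>v_D$.

\begin{thm}\label{thm:upper}
On identical machines and from any initial assignment, \RLS{} reaches an equilibrium within $O(D^2mn\log m)$ expected steps.
\end{thm}

The smallest latency $\ell_{\min}$ never decreases, since a move of $b$ from $i$ to $j$ leaves $\ell_i-w(b)>\ell_j$ on machine $i$. We use this to settle the weights one at a time.

Fix $d\in\{1,\dots,D\}$, and assume that the tasks heavier than $v_d$ are \emph{frozen}, meaning that no sequence of improving moves gives any of them an improving move. Let $g_i$ be the frozen weight on machine $i$ and $\theta:=\ell_{\min}+v_d$. We define the potential
\[
\Phi:=\sum_{i=1}^n\Phi_i,\qquad \Phi_i:=\big(\ell_i-\max\{\theta,g_i\}\big)^+.
\]

\begin{lem}\label{lem:drift}
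$(i)$ No improving move increases $\Phi$. $(ii)$ The decreases of $\Phi$, summed over all improving moves, are at least $\Phi$. $(iii)$ If $\Phi=0$, then the tasks of weight $v_d$ are frozen.
\end{lem}
\begin{proof}
Since $\theta$ never decreases and raising it can only lower $\Phi$, we may keep $\theta$ fixed in $(i)$ and $(ii)$.

For $(i)$, let a task of weight $w$ move from $i$ to $j$. It is not frozen, so $\ell_i-g_i\geq w$, and hence $\Phi_i$ drops by $\min\{w,(\ell_i-\theta)^+\}$. The term $\Phi_j$ grows by at most $\min\{w,(\ell_j+w-\theta)^+\}$. This is no larger, because $\ell_j+w<\ell_i$.

For $(ii)$, fix a least loaded machine $j$ and any $i$ with $\Phi_i>0$. Every non-frozen task $b$ on $i$ satisfies $\ell_j+w(b)\leq\theta<\ell_i$. So its move to $j$ is improving, keeps $\Phi_j=0$ and lowers $\Phi_i$ by $\min\{w(b),\Phi_i\}$. These tasks have total weight $\ell_i-g_i\geq\Phi_i$, so the decreases add up to at least $\Phi_i$.

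For $(iii)$, the potential stays $0$ by $(i)$. A machine carrying a task of weight $v_d$ has $\ell_i>g_i$, and so $\ell_i\leq\ell_{\min}+v_d$ at all later times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Divide the time until $\Phi=0$ into stages, where a stage that starts at value $\varphi>0$ ends as soon as $\Phi\leq\varphi/2$. During the stage, $\Phi$ decreases in expectation at rate at least $\varphi/2$, and it can decrease by at most $\varphi$ in total. So the expected length of a stage is at most $2$.

At most $m$ terms $\Phi_i$ are positive, and each equals $\ell_i-g_i$ or $\ell_i-\ell_{\min}-v_d$. Hence $\Phi$ is always a combination of $v_1,\dots,v_D$ with integer coefficients of absolute value at most $2m^2$. By Lemma~\ref{lem:goemans}, there are $O(D\log m)$ stages. Applying this for $d=1,\dots,D$ in turn, all tasks are frozen after expected time $O(D^2\log m)$.
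\end{proof}

\begin{rem}
Two weights already force $\Omega(mn)$ steps. Put the same number of tasks of weight $4$ on every machine. Add two unit tasks to the first machine, none to the last, and one to each other machine. There are exactly two improving moves, so the first move takes $mn/2$ expected steps.
\end{rem}

\section{A Family of Hard Instances}\label{sec:instance}

The instance has $L$ levels, with tasks that get rapidly lighter from one level to the next. We first outline how it works.
\begin{enumerate}
\item A level has large and small tasks, and fast and slow machines that hold one task each. Large tasks prefer the fast machines by a tiny margin. Small tasks prefer the slow machines by a wide margin.
\item Suppose one large task has left the level, leaving a hole. A fast hole is filled by a large task from a slow machine. The resulting slow hole is filled by a small task from a fast machine, and so on. The level thus sorts itself, one pair at a time.
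\item One task of the next level, sitting on a fast hole, cancels the tiny margin. So the level waits until the next level has nearly finished sorting.
\item A slow hole attracts many tasks of the next level. Once the hole is filled, they leave it and return to their own level in random order. This undoes enough of the sorting to restart that level.
\end{enumerate}

\subsection{Construction}

Let $J:=2^{15}$, let $K$ be a sufficiently large constant multiple of $100J$, and let $\epsilon:=1/(2000K)$. Put $w_0:=1$, and for $k\geq0$,
\[
w_{k+1}:=\epsilon^{k+1}w_k,\qquad r_k:=\frac{24\cdot4^k}{w_k},\qquad \delta_k:=r_kw_{k+1}=24\cdot4^k\epsilon^{k+1}.
\]
Note that $\delta_{k-1}=500K\delta_k$. Further, put $a_0:=-32$, and for $k\geq1$,
\[
c_k:=a_{k-1}+\delta_{k-1}-\delta_k/4,\qquad a_k:=c_k-24\cdot4^k.
\]
By induction, $c_k=-8\cdot4^k+e_k$ and $a_k=-32\cdot4^k+e_k$ with $0\leq e_k\leq2\delta_0$.

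\begin{framed}
\noindent\underline{Instance $\mathcal I_L$:}\\
\textsf{Level $0$:} One fast machine with latency $a_0+r_0x$, and no tasks.\\
\textsf{Level $k=1,\dots,L$:}
\begin{itemize}\itemsep0pt
\item $K$ \emph{large} tasks of weight $w_k$ and $K$ \emph{small} tasks of weight $\frac78w_k$;
\item $K$ \emph{fast} machines with latency $a_k+r_kx$;
\item $K$ \emph{slow} machines with latency $c_k+\delta_k/2-96\cdot4^k+4r_kx$;
\item $K^4$ \emph{parking} machines with latency $-26\cdot4^k+4r_kx$.
\end{itemize}
\textsf{Initial assignment:} In every level, each slow machine carries one large task and each fast machine carries one small task.
\end{framed}

We call the tasks of level $k$ the \emph{$k$-tasks}, and its fast and slow machines the \emph{$k$-stations}. A $k$-station carrying no $k$-task is a \emph{hole} of level $k$. A hole of level $k$ is \emph{covered} if it carries a $(k+1)$-task. A $k$-task is \emph{away} if it is on a machine of level less than $k$. From now on, all assignments are assumed to be reachable from the initial one.

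\subsection{Latencies and Prices}

\begin{lem}\label{lem:basic}
In every assignment the following hold.
\begin{enumerate}\itemsep0pt
\item[$(i)$] Every $k$-task is away or is the only $k$-task on a $k$-station. So for $k\geq1$, level $k$ has as many holes as away tasks.
\item[$(ii)$] On a machine of level $k$, the tasks of levels above $k$ add at most $16K\delta_k$ to the latency, and those of levels above $k+1$ add at most $\delta_{k+1}/10$.
\item[$(iii)$] The latency of a machine of level $k$ is $4^k$ times the entry below, plus an error in $[0,1/4]$.
\begin{center}
\begin{tabular}{c|ccc}
 & no $k$-task & small $k$-task & large $k$-task\\ \hline
fast & $-32$ & $-11$ & $-8$\\
slow & $-104$ & $-20$ & $-8$\\
parking & $-26$ & -- & --
\end{tabular}
\end{center}
\end{enumerate}
\end{lem}
\begin{proof}
All costs are negative initially, and so they always are (Observation~\ref{obs:finite}). Two $k$-tasks on a $k$-station would give latency at least $(-32+42)\cdot4^k$ or $(-104+168)\cdot4^k$. One $k$-task on a parking machine of level $k$ would give at least $(-26+84)\cdot4^k$. On a machine of level $i>k$ it would give at least $(-104+21/\epsilon)\cdot4^i$. All these values are positive, which proves $(i)$.

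The tasks of levels above $i$ weigh at most $4Kw_{i+1}$ in total, and slopes in level $k$ are at most $4r_k$. This gives the bounds $16K\delta_k$ and $16Kr_kw_{k+2}=4K\epsilon^{k+1}\delta_{k+1}\leq\delta_{k+1}/10$ in $(ii)$. The error in $(iii)$ is at most $e_k+\delta_k/2+16K\delta_k\leq19K\delta_0<1/4$.
\end{proof}

Since a price is a latency after a move, the table also gives the prices of holes. For a $k$-task, it splits the machines of levels below $k$ into three kinds:
\begin{itemize}\itemsep0pt
\item slow holes of level $k-1$, with latency $-26\cdot4^k$ up to the error;
\item fast holes of level $k-1$, with latency $-8\cdot4^k$ up to the error;
\item all others, with latency at least $-6.5\cdot4^k$. We call these \emph{high} for level $k$.
\end{itemize}
In particular, a $k$-task never moves from a $k$-station or a hole of level $k-1$ to a high machine.

For a \emph{large} $k$-task, three positions are nearly tied, and we need the exact values. Ignoring tasks of levels above $k$, its cost or price is
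\begin{equation}\label{eq:fine}
\begin{cases}
c_k & \text{on a fast $k$-station},\\
c_k+\delta_k/4 & \text{as the only $k$-task on a fast hole of level $k-1$},\\
c_k+\delta_k/2 & \text{on a slow $k$-station}.
\end{cases}
\end{equation}
By Lemma~\ref{lem:basic}~$(ii)$, other tasks change these values as follows.
\begin{enumerate}\itemsep0pt
\item[(P1)] On a hole of level $k-1$, and on a $k$-station without $(k+1)$-tasks, the tasks of levels above $k$ add at most $\delta_k/10$.
\item[(P2)] On a $k$-station with a $(k+1)$-task, they add between $\frac78\delta_k$ and $16K\delta_k$.
\item[(P3)] If a large $k$-task shares a fast hole of level $k-1$ with another $k$-task, then the latency exceeds $c_k+\frac78\delta_{k-1}>c_k+400K\delta_k$. This is more than the cost or price of any $k$-task on any $k$-station.
\end{enumerate}

\subsection{Phases and Improving Moves}

Let $z_k$ be the number of small $k$-tasks on fast $k$-stations. Level $k\geq1$ is in
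\begin{itemize}\itemsep0pt
\item \textbf{Phase F} (respectively \textbf{Phase S}) if it has exactly one hole, this hole is fast (respectively slow), and its away task is large and lies on a fast hole of level $k-1$;
\item \textbf{Phase O} if it has no hole.
\end{itemize}
Counting stations shows that in Phases F and O there are exactly $z_k$ large $k$-tasks on slow $k$-stations. We regard level $0$ as always being in Phase F, with $z_0=0$.

An assignment is \emph{$k$-regular} if levels $0,\dots,k-1$ are in Phase F and level $k$ is in one of the three phases. Whenever level $k-1$ is in Phase F, we call its unique hole the \emph{gate} of level $k$.

A $(k+1)$-task is \emph{stray} if it is on a $k$-station that carries a $k$-task, or on a machine of level less than $k$. Level $k$ is \emph{tidy} if no $(k+1)$-task is stray.

A move of a $k$-task is \emph{neutral} if it goes between two fast or between two slow $k$-stations, neither of which carries a $(k+1)$-task. Such a move only relocates an uncovered hole, so it preserves all phases, all $z_i$, and the tidiness of all levels $i\geq k$. Every other move is \emph{essential}. Starting from a given assignment, $\tau_k$ denotes the time of the first essential move by a task of level at most $k$, with $\tau_0=\infty$.

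\begin{lem}\label{lem:moves}
Consider a $k$-regular assignment.
\begin{enumerate}\itemsep0pt
\item[$(i)$] Every $k$-task has at most one improving move.
\item[$(ii)$] If level $k$ is tidy, then the essential improving moves of $k$-tasks are exactly the following.
\begin{itemize}\itemsep0pt
\item Phase F, hole covered: none. There are no neutral ones either.
\item Phase F, hole uncovered: each of the $z_k$ large tasks on slow stations can move to the hole, leading to Phase S. The away task can move there too, leading to Phase O.
\item Phase S: each of the $z_k$ small tasks on fast stations can move to the hole, leading to Phase F and decreasing $z_k$ by one.
\item Phase O: each of the $z_k$ large tasks on slow stations can move to the gate, leading to Phase S.
\end{itemize}
\item[$(iii)$] No task of level below $k$ has an improving move, unless $k\geq2$ and level $k$ is in Phase O. In that case only $(k-1)$-tasks have improving moves, and $z_{k-1}+1$ of these are essential.
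\end{enumerate}
\end{lem}
\begin{proof}
The only possible targets of a $k$-task are the hole of level $k$ and the gate. In Phase O there is no hole. In Phases F and S the gate carries the away task, so by (P3) no other $k$-task moves there. This proves $(i)$.

For $(ii)$, tidiness and (P1) show that lighter tasks add at most $\delta_k/10$ to the cost of any $k$-task. By (P2), a move between stations of the same kind is therefore improving only if the hole is uncovered, and then it is neutral.

It remains to consider moves between different kinds of positions. For a small task, the three values are $-20\cdot4^k$ (slow), $-11\cdot4^k$ (fast) and $-8\cdot4^k$ (gate), up to the error. So its only such move is from a fast station to a slow hole, and this move is always improving.

For a large task, the values in~\eqref{eq:fine} differ by at least $\delta_k/4>\delta_k/10$. So it never moves to a position that is listed later in~\eqref{eq:fine}. It can move to an earlier one if the target is the gate or an uncovered hole. A covered fast hole has price at least $c_k+\frac78\delta_k$, which exceeds every cost in level $k$, as these are at most $c_k+\frac35\delta_k$.

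For $(iii)$, let $1\leq i<k$. The assignment is $i$-regular. Level $i$ is tidy, because the only $(i+1)$-task that can be away lies on its hole. That hole is covered unless $i=k-1$ and level $k$ is in Phase O. Now apply $(ii)$ to level $i$.
\end{proof}

The parking machines serve only to remove stray tasks quickly.

\begin{lem}\label{lem:tidy}
Start from a $k$-regular assignment. With probability at least $1-8/K^2$, level $k$ is tidy at some time before $\tau_k$. Once it is tidy, it stays tidy until $\tau_k$.
\end{lem}
\begin{proof}
The assignment stays $k$-regular until $\tau_k$, so level $k-1$ has no slow hole. Hence every machine on which a $(k+1)$-task would be stray has latency at least $-20\cdot4^k$. A $(k+1)$-task that is not stray has cost at most $-25\cdot4^k$, so it cannot become stray by moving. Neutral moves do not create stray tasks either.

There are at most $2K$ stray tasks, and each has an improving move to each of the $K^4$ parking machines of level $k$. By Lemma~\ref{lem:moves}, the tasks of levels up to $k$ move at total rate at most $4K$. By Lemma~\ref{lem:race}, the failure probability is at most $4K\cdot2K/K^4$.
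\end{proof}

Next we show that a level which waits is eventually released.

\begin{lem}\label{lem:progress}
If level $k\geq1$ has a hole and level $k-1$ has no slow hole, then the assignment is not an equilibrium. Moreover, from any $k$-regular assignment with $z_k\geq1$, we have $\tau_k<\infty$ almost surely.
\end{lem}
\begin{proof}
We use downward induction on $k$. If level $k$ has a slow hole, then some small $k$-task is not on a slow $k$-station. Its cost is at least $-11\cdot4^k$, so it can move to that hole.

Otherwise level $k$ has a fast hole and no slow hole. If this hole is covered, then level $k+1$ has an away task, hence a hole, and the induction hypothesis applies. If it is uncovered, take any away $k$-task. It is on a high machine or on a fast hole of level $k-1$. By Lemma~\ref{lem:basic}~$(iii)$, \eqref{eq:fine} and (P1), it can move to the hole.

For the second claim, a $k$-regular assignment with $z_k\geq1$ is not an equilibrium. In Phases F and S this is the first claim, and in Phase O a large task on a slow station can move to the gate. Both properties persist until $\tau_k$, so Observation~\ref{obs:finite} gives $\tau_k<\infty$.
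\end{proof}

\section{An Exponential Lower Bound for Related Machines}\label{sec:lower}

\begin{thm}\label{thm:lower}
For every $L\geq1$, there is an instance on related machines with $O(L)$ tasks and $O(L)$ machines, whose weights and speeds are rationals of $O(L^2)$ bits, and an initial assignment from which \RLS{} makes at least $2^{L-1}$ moves with probability at least $0.99$.
\end{thm}

Call an assignment of $\mathcal I_L$ \emph{$k$-ready} if it is $k$-regular, $z_i\leq2J$ for all $i<k$, and $z_k>2J$. The initial assignment is $1$-ready. The proof has two steps.

\textbf{Step 1:} From a $k$-ready assignment, with constant probability level $k$ sorts itself down to about $z_k=J$ while the heavier levels wait (Lemma~\ref{lem:survive}). On the way it opens $J$ slow holes with $z_k\leq2J$, and this probability does not depend on $J$.

\textbf{Step 2:} With probability at least $1/2$, each of these slow holes leads to a $(k+1)$-ready assignment (Lemmas~\ref{lem:pull} and~\ref{lem:refill}).

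\subsection{Step 1: A Level Sorts while the Heavier Levels Wait}

Start from a $k$-ready assignment. We say that the run is \emph{intact} as long as every essential move by a task of level at most $k$ has been made by a $k$-task, at a time when level $k$ was tidy. While the run is intact, the assignment is $k$-regular and level $k$ follows the transitions of Lemma~\ref{lem:moves}~$(ii)$.

For $J<j\leq2J$, \emph{attempt $j$ begins} when level $k$ enters Phase S with $z_k=j$ in an intact run. This happens at most once for each $j$, in decreasing order of $j$. Level $k$ is tidy at that moment, because the last move went to an uncovered hole or to the gate.

\begin{lem}\label{lem:survive}
From a $k$-ready assignment, all $J$ attempts begin with probability at least $1/200$. For $k=1$, the probability is at least $0.995$.
\end{lem}
\begin{proof}
An intact run makes at most three essential moves of level $k$ for each value of $z_k$, so at most $3K$ in total. Before each of them, level $k$ becomes tidy with probability at least $1-8/K^2$ (Lemma~\ref{lem:tidy}). From a tidy assignment with $z_k=z>J$, another essential move of level at most $k$ occurs almost surely (Lemma~\ref{lem:progress}). By Lemma~\ref{lem:moves}, it is distributed as follows.
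\begin{itemize}\itemsep0pt
\item In Phase F, the $z+1$ possible moves are always enabled simultaneously. So the next phase is O with probability $1/(z+1)$, and S otherwise.
\item In Phase O, the move is made by a $(k-1)$-task with probability at most $(2J+1)/(z+2J+1)$. Otherwise the next phase is S.
\item In Phase S, the next phase is F, with $z_k=z-1$.
\end{itemize}
If the run starts in Phase O, then $z>2J$, so the loss in this first phase is at most $1/2$. Apart from this and from failures to become tidy, the run ceases to be intact at value $z$ with probability at most
\[
\xi_z:=\frac{1}{z+1}\cdot\frac{2J+1}{z+2J+1}.
\]
We have $\xi_z\leq1/2$ and $\sum_{z>J}\xi_z\leq(2J+1)\sum_{z>J}\frac1{z(z+1)}\leq2$. Using $1-\xi\geq e^{-2\xi}$ for $\xi\in[0,1/2]$, all attempts begin with probability at least
\[
\Big(1-\frac8{K^2}\Big)^{3K}\cdot\frac12\cdot\prod_{z>J}(1-\xi_z)\geq\Big(1-\frac{24}K\Big)\cdot\frac{e^{-4}}2\geq\frac1{200}.
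\]
For $k=1$ there are no $(k-1)$-tasks, and only the first factor remains.
\end{proof}

\subsection{Step 2: A Slow Hole Restarts the Next Level}

Let $q:=K/(100J)$. We first show that a slow hole displaces many tasks of the next level.

\begin{lem}\label{lem:pull}
Let $k<L$, and start from a $k$-regular assignment in which level $k$ is tidy and in Phase S, with $z_k\leq2J$. Then the move at time $\tau_k$ takes level $k$ to Phase F. With probability at least $0.92$, at least $q$ large and $q$ small $(k+1)$-tasks are away at that time.
\end{lem}
\begin{proof}
By Lemmas~\ref{lem:moves} and~\ref{lem:tidy}, the only essential moves of level at most $k$ lead to Phase F, and they have total rate $z_k\leq2J$.

For a $(k+1)$-task, the slow hole of level $k$ has cost or price at most $-25\cdot4^{k+1}$, and every other possible position has cost or price at least $-20\cdot4^{k+1}$. So each $(k+1)$-task moves to the hole at rate $1$ and then stays until $\tau_k$. Once covered, the hole cannot be relocated by a neutral move.

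While fewer than $q$ large $(k+1)$-tasks are on the hole, another one arrives at rate at least $K/2$. By Lemma~\ref{lem:race}, time $\tau_k$ comes first with probability at most $2J\cdot q/(K/2)=0.04$. The same holds for the small tasks.
\end{proof}

The displaced tasks now return. They land on random holes, which creates disorder, but the level keeps sorting itself at the same time. The next lemma shows that $z_k$ is still of order at least $\sqrt K/J$ at the end, whatever the lighter levels do.

\begin{lem}\label{lem:refill}
Let $2\leq k\leq L$. Start from an assignment in which every level $i<k$ is in Phase F with $z_i\leq2J$, and at least $q$ large and $q$ small $k$-tasks are away. With probability at least $0.9$, the assignment becomes $k$-ready before $\tau_{k-1}$.
\end{lem}
\begin{proof}
Until $\tau_{k-1}$, level $k$ has a gate $H$, which can be relocated only while it is uncovered, and only to an uncovered station. Every away $k$-task is on $H$ or on a high machine. We track the following quantities and freeze them just before $\tau_{k-1}$:
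\begin{itemize}\itemsep0pt
\item $h=h_F+h_S$, the number of holes of level $k$, split into fast and slow ones;
\item $X$, the number of small $k$-tasks that are not on slow $k$-stations;
\item $Y$, the number of large $k$-tasks that are not on fast $k$-stations;
\item $f$, which equals $h-1$ if $H$ carries a large $k$-task, and $h$ otherwise.
\end{itemize}
If $f=0$, then level $k$ is in one of the three phases and $z_k=X$. If $u$ is the number of large tasks on slow stations, then $X=u+h_S$ and $u\leq Y\leq u+h$. Hence $|X-Y|\leq h\leq f+1$.

\medskip\noindent\textbf{The rate of $f$.} The number $h$ grows only if a $k$-task moves from a $k$-station to $H$. That task must be large, and by (P3) the gate must be uncovered, so $f$ is unchanged. If the last large $k$-task leaves $H$, then it goes to a hole, and again $f$ is unchanged. Hence $f$ never increases, and a move lowers it by at most one.

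Set aside one large $k$-task on $H$, if there is one. Each of the other $f$ away tasks has an improving move to each of the $h$ holes. For tasks on high machines and small tasks on $H$ this follows from Lemma~\ref{lem:basic}~$(iii)$, and for large tasks on $H$ from (P3). All these moves lower $f$. So $f$ decreases at rate at least $fh$.

\medskip\noindent\textbf{A supermartingale.} The number $X$ decreases only if one of the $X$ tasks it counts moves to a slow hole, so at rate at most $Xh_S$. Likewise, $Y$ decreases at rate at most $Yh_F$. Consider the potential
\[
M:=\frac{f}{(X+1)(Y+1)}.
\]
For $f\geq1$, a move multiplies $M$ by $\alpha\beta$, where $\alpha\in[0,1]$ comes from the numerator and $\beta$ from the denominator. We have $\alpha\beta-1\leq(\alpha-1)+(\beta-1)^+$. Here $\alpha-1=-1/f$ if $f$ decreases. The term $(\beta-1)^+$ is $1/X$ if $X$ decreases, $1/Y$ if $Y$ decreases, and $0$ otherwise. Summing over all improving moves,
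\[
\sum(\alpha\beta-1)\leq-h+h_S+h_F=0.
\]
So $M$ is a nonnegative supermartingale.

Let $Q:=K/(4\cdot10^5J^2)$. Initially, $M\leq2K/q^2=1/(20Q)$. By Lemma~\ref{lem:maximal}, $M$ ever reaches $1/Q$ with probability at most $0.05$. Let $\sigma$ be the minimum of $\tau_{k-1}$ and the first time at which $f=0$ or $M\geq1/Q$.

Before $\sigma$, the number $\mu:=\min\{X,Y\}+1$ satisfies $\mu\cdot(\mu+2f)\geq(X+1)(Y+1)>Qf$, with $f\geq1$. Since $Q\geq8$, this forces $\mu\geq\sqrt{Q/2}$. Thus
\begin{equation}\label{eq:disorder}
\min\{X,Y\}\geq\nu:=\sqrt{Q/2}-1\qquad\text{at all times before $\sigma$.}
\end{equation}

\medskip\noindent\textbf{Level $k-1$ keeps waiting.} The sum $\sum_{i=1}^f1/i$ decreases in expectation at rate at least $h$, and $f\leq2K$. Hence
\[
\E\Big[\int_0^\sigma h\,dt\Big]\leq1+\ln(2K),
\]
and in particular $\sigma<\infty$ almost surely. The gate becomes uncovered only if its last $k$-task moves to a hole, which happens at rate at most $h$. So the expected number of times it becomes covered up to time $\sigma$ is at most $2+\ln(2K)$.

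While $H$ is uncovered, each of the $Y$ large tasks on slow stations or high machines has an improving move to $H$, by~\eqref{eq:fine} and (P1). Let $U$ be the total time before $\sigma$ during which $H$ is uncovered. By~\eqref{eq:disorder},
\[
\nu\cdot\E[U]\leq2+\ln(2K).
\]
The assignment is $(k-1)$-regular, with level $k-1$ in Phase F. Once that level is tidy, Lemma~\ref{lem:moves} shows that essential moves of level at most $k-1$ have rate $0$ while $H$ is covered, and at most $2J+1$ otherwise. Together with Lemma~\ref{lem:tidy},
\[
\Prob[\sigma=\tau_{k-1}]\leq\frac8{K^2}+(2J+1)\cdot\frac{2+\ln(2K)}{\nu}\leq0.05
\]
for sufficiently large $K$, since $\nu=\Theta(\sqrt K)$.

So with probability at least $0.9$, we have $\sigma<\tau_{k-1}$ and $f=0$ at time $\sigma$. Then $z_k=X\geq\nu-1>2J$, and the assignment is $k$-ready.
\end{proof}

\subsection{Completing the Proof of Theorem~\ref{thm:lower}}

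\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $p_k$ be the smallest probability, over all $k$-ready assignments, that at least $2^{L-k}$ moves are made up to and including time $\tau_{k-1}$. We show by downward induction that $p_k\geq1/400$. By Lemma~\ref{lem:progress}, we have $p_L=1$.

Let $k<L$, start from a $k$-ready assignment, and suppose that attempt $j$ begins. Let $t_1<t_2$ be the times of the next two essential moves of level at most $k$. The move at $t_1$ is made by a $k$-task, so $t_2\leq\tau_{k-1}$. We say that the attempt \emph{succeeds} if the assignment is $(k+1)$-ready at some time in $[t_1,t_2)$, and at least $2^{L-k-1}$ moves are made in $(t_1,t_2]$.

We apply Lemma~\ref{lem:pull}, then Lemma~\ref{lem:refill} for level $k+1$, and then the definition of $p_{k+1}$. By the strong Markov property, conditional on the past the attempt succeeds with probability at least
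\[
0.92\cdot0.9\cdot p_{k+1}\geq1/800.
\]
Attempt $j-1$ cannot begin before $t_2$. So the outcome of each attempt is known when the next one begins, and different attempts count different moves. Two successes therefore give $2^{L-k}$ moves. The probability that all $J$ attempts begin but at most one succeeds is at most
\[
\Prob\big[\operatorname{Bin}(J,1/800)\leq1\big]\leq43e^{-40}<10^{-10}.
\]
By Lemma~\ref{lem:survive}, $p_k\geq1/200-10^{-10}\geq1/400$, and $p_1\geq0.995-10^{-10}\geq0.99$.

The initial assignment of $\mathcal I_L$ is $1$-ready, so \RLS{} makes at least $2^{L-1}$ moves with probability at least $0.99$. The instance has $2KL$ tasks and $1+(2K+K^4)L$ machines. Since $w_k=\epsilon^{k(k+1)/2}$, all weights, slopes and offsets are rationals of $O(L^2)$ bits. Lemma~\ref{lem:offsets} removes the offsets and preserves these bounds.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

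We determined when Randomized Local Search reaches an equilibrium of the load balancing game in polynomial time. It does so if all weights are equal or all speeds are equal. If neither holds, it can take exponential time.

The lower bound relies on displaced tasks choosing among their improving moves at random. It does not cover the dynamics in which a random task moves to its \emph{best} machine, and it would be interesting to settle that case on related machines. Our instances also use $\Theta(n)$ distinct speeds. We do not know whether \RLS{} is polynomial for a constant number of speeds.

The constants in Theorem~\ref{thm:lower} are very large, and many of the moves yield exponentially small gains. So the theorem concerns exact equilibria and says nothing about approximate ones. For identical machines, it remains to find the correct dependence on $D$ in Theorem~\ref{thm:upper}.

\appendix

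\section{Tools}

\subsection{Auxiliary Probabilistic Claims}

The first lemma compares two classes of moves in the continuous-time process.

\begin{lem}\label{lem:race}
Let $\sigma$ be a stopping time. Suppose that before $\sigma$, the moves of a class $\mathcal A$ have rate at least $a>0$, and those of a class $\mathcal B$ have rate at most $b$. Suppose also that at most $N$ moves of $\mathcal A$ are made in $(0,\sigma]$. Then a move of $\mathcal B$ is made in $(0,\sigma]$ with probability at most $bN/a$.
\end{lem}
\begin{proof}
The expected number of moves of $\mathcal A$ in $(0,\sigma]$ is at least $a\cdot\E[\sigma]$, so $\E[\sigma]\leq N/a$. The expected number of moves of $\mathcal B$ in $(0,\sigma]$ is at most $b\cdot\E[\sigma]$.
\end{proof}

We also use the standard maximal inequality.

\begin{lem}\label{lem:maximal}
If $(M^t)_{t\geq0}$ is a nonnegative right-continuous supermartingale and $\lambda>0$, then $\Prob[\exists t\colon M^t\geq\lambda]\leq\E[M^0]/\lambda$.
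\end{lem}

\subsection{Auxiliary Non-Probabilistic Claims}

The next lemma and its proof are due to Goemans, for coefficients in $\{-1,0,1\}$ (see Radzik~\cite{R92}). We include the proof because we need larger coefficients.

\begin{lem}\label{lem:goemans}
Let $v\in\mathbb R^D$ be nonnegative, and let $y^1,\dots,y^N\in\mathbb Z^D$ have entries of absolute value at most $B$, where $B\geq1$. If $0<\langle y^{t+1},v\rangle\leq\frac12\langle y^t,v\rangle$ for all $1\leq t<N$, then $N\leq1+(D+1)\log_2(3BD)$.
\end{lem}
\begin{proof}
We may assume $N\geq2$. The polyhedron
\[
\big\{x\in\mathbb R^D\colon x\geq0,\ \langle y^N,x\rangle=1,\ \langle y^t-2y^{t+1},x\rangle\geq0\text{ for all }t<N\big\}
\]
contains a multiple of $v$ and contains no line, so it has a vertex $x$. All constraints have integer coefficients of absolute value at most $3B$. By Cramer's rule, every entry of $x$ is at most $D!\,(3B)^D\leq(3BD)^D$. Hence $2^{N-1}\leq\langle y^1,x\rangle\leq(3BD)^{D+1}$.
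\end{proof}

\end{document}
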